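\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Solvability and Rigidity of Non-Holonomic Deformations of Non-local equations of the Nonlinear Schr\"odinger family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cauchy problem for the non-holonomic deformation of the PT symmetric Nonlinear Schr\"odinger equation, introduced by Mukherjee and Guha, is solved for Schwartz data of any size, with no hypothesis on eigenvalues or spectral singularities. A solution exists if and only if one scattering coefficient of the datum is $O(e^{-\kappa/\lambda})$ as $\lambda\downarrow0$ for some $\kappa>0$. It is unique, it stays in the Schwartz class, and it lasts until it collapses or until an explicit time determined by the best $\kappa$. Data that decay exponentially on one side, or whose moments satisfy Carleman's condition, have a solution only if they are pure multi-solitons, and Carleman's condition is sharp. For the Kaup-Newell system, the bi-Hamiltonian and Lax pair deformations are matched exactly at every order.
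\end{abstract}

\noindent{\bf Keywords and Keyphrases:} Non-local Nonlinear Schr\"odinger equation, non-holonomic deformation, Cauchy problem, dressing method, quasi-analytic classes, Kaup-Newell system.

\section{Introduction}

A non-holonomic deformation adds a source to an integrable equation and subjects the source to a differential constraint. The idea arose from the sixth order KdV equation \cite{KK}, and Kupershmidt \cite{Kup} formulated it for any bi-Hamiltonian system. Kersten {\it et al} \cite{KKVV} proved that the deformed system is again bi-Hamiltonian. Kundu \cite{Ku1,Ku2} obtained deformations of the Nonlinear Schr\"odinger (NLS) and Kaup-Newell (KN) equations, with their solitons, by adding negative powers of the spectral parameter to the Lax pair. For the NLS equation the two constructions agree \cite{AGM}.

The non-local NLS equation is due to Ablowitz and Musslimani \cite{AM1,AM2}. It is locally well posed in $H^1$, although small solutions may collapse \cite{Gen}. Inverse scattering has been applied to its Cauchy problem in \cite{ZF,Tak}, and to that of the reverse space-time Fokas-Lenells equation in \cite{YZZ}. Mukherjee and Guha \cite{MG} combined the two subjects. They derived deformations of the non-local NLS and KN equations by both methods and identified the two results in the NLS case. They did not identify them in the KN case, and they left the study of solutions open.

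The deformed NLS equation is a relative of the Maxwell-Bloch system. An, Li and Zhang \cite{ALZ} found explicit solutions of non-local Hirota-Maxwell-Bloch systems, for reductions which reverse the evolution variable. The local Maxwell-Bloch system with inhomogeneous broadening is well posed \cite{BPZ}. In the sharp-line limit the Lax pair has a pole on the continuous spectrum, a difficulty familiar from the light-cone sine-Gordon equation \cite{KN}. Li and Miller \cite{LM} showed that a causal pulse without solitons then still generates a global solution, which generically leaves $L^1$ at once. We shall see that under the PT symmetric reduction the same pole usually prevents a solution from existing at all. We know of no earlier solvability theory for this deformed equation.

\subsection{Aim, results and plan of the paper}

The system under study is
\begin{gather}
q_t=-iq_{xx}+2iq^2r+ib,\qquad r_t=ir_{xx}-2ir^2q-ic,\label{ev}\\
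a_x=qc-rb,\qquad b_x=-2qa,\qquad c_x=2ra,\label{con}
\end{gather}
under the reduction
\begin{equation}\label{red}
r(x,t)=\sigma q^*(-x,t),\quad c(x,t)=\sigma b^*(-x,t),\quad a(x,t)=a^*(-x,t),\qquad\sigma=\pm1.
\end{equation}
For $\sigma=1$ these are equations (30)--(34) of \cite{MG}, where $c$ is called $g$. The last condition in (\ref{red}) follows from the other equations unless $q(\cdot,t)\equiv0$. The strength of the deformation is the limit $\alpha(t)$ of $a$ as $|x|\to\infty$. We aim to find all data $q_0=q(\cdot,0)$ for which a solution exists. Let $s_{12}$ be the upper off-diagonal scattering coefficient of $q_0$, and put
\begin{equation}\label{kappa}
\kappa(q_0)=\liminf_{\lambda\downarrow0}\big(-\lambda\log|s_{12}(\lambda)|\big)\in[0,\infty],\qquad A(t)=\int_0^t\alpha(t')\,dt'.
\end{equation}

Our {\bf results}, for Schwartz data and $\alpha>0$, are these.
\begin{enumerate}
\item[(i)] A solution exists exactly when $\kappa(q_0)>0$. It is unique among smooth solutions with $q,q_x$ bounded and $b\to0$ at infinity, no rate of decay being assumed.
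\item[(ii)] It continues until it becomes unbounded or until $A(t)=\kappa(q_0)$, and never beyond the latter time. Both endings occur.
\item[(iii)] Among data with exponential or quasi-analytic decay, only pure multi-solitons have a solution, and the threshold of decay is sharp. No Gaussian and no non-zero compactly supported datum has a solution.
\item[(iv)] The two KN deformations of \cite{MG} are inequivalent. The correct correspondence is between Kupershmidt constraints with $n$ steps and Lax pairs with a pole of order at most $2n-1$.
\end{enumerate}

The paper is {\bf arranged} in the following way. Section 2 fixes notation and states the main theorem. Sections 3, 4 and 5 prove necessity, existence and uniqueness. Section 6 treats rigidity and sharpness, and Section 7 the KN system. Section 8 describes what remains open.

\section{The deformed Non-local Nonlinear Schr\"odinger equation and its scattering data}

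\subsection{Lax pair and boundary values}

Put $Q=q\sigma_++r\sigma_-$ and $G=a\sigma_3+b\sigma_++c\sigma_-$. Equations (\ref{ev}), (\ref{con}) are the zero curvature condition $U_t-V_x+[U,V]=0$ for
\begin{equation}\label{lax}
U=-i\lambda\sigma_3+Q,\qquad V=(2i\lambda^2+iqr)\sigma_3-2\lambda Q-i\sigma_3Q_x+\frac{G}{2\lambda}.
\end{equation}
With $*$ denoting entrywise conjugation, define
\[
F^\sharp(x,\lambda)=JF(-x,-\lambda^*)^*J^{-1},\qquad J=\begin{pmatrix}0&1\\-\sigma&0\end{pmatrix}.
\]
The reduction (\ref{red}) is equivalent to $V^\sharp=V$, and it implies $U^\sharp=-U$.

By (\ref{con}), $a^2+bc$ does not depend on $x$. By (\ref{red}), $a(0,t)$ is real and
\begin{equation}\label{cas}
a^2+bc=a(0,t)^2+\sigma|b(0,t)|^2.
\end{equation}
Suppose that this is positive and that $b\to0$ as $|x|\to\infty$. Then $a$ has real non-zero limits at $\pm\infty$, which by (\ref{red}) have a common value $\alpha(t)$. Thus $G^2=\alpha^2I$. The symmetry $(q,a,b)(x)\mapsto(q,-a,b)(-x)$ lets us take $\alpha>0$. For the sign $\sigma=1$ of \cite{MG}, (\ref{cas}) is positive unless $G(\cdot,t)\equiv0$. For that sign, therefore, the assumption $\alpha>0$ only says that the deformation is present.

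\begin{defi}
Fix a smooth positive function $\alpha$ on $[0,\infty)$. A smooth solution of (\ref{ev})--(\ref{red}) on $\R\times[0,T]$, $T>0$, is {\it admissible} if $q$ and $q_x$ are bounded and if $b\to0$, $a\to\alpha(t)$ as $|x|\to\infty$, uniformly in $t$. A {\it Schwartz solution} is one for which $q$, $b$ and $a-\alpha$ are Schwartz functions of $x$, locally uniformly in $t$.
\end{defi}

We shall constantly use the phase
\[
\Theta(t,\lambda)=2i\lambda^2t+\frac{A(t)}{2\lambda}.
\]
The linearization at $q=0$ has the modes $e^{-2i\lambda x+2\Theta}$, whose growth rate $\alpha/\lambda$ is unbounded as $\lambda\downarrow0$. This explains (\ref{kappa}). Under the local reduction $r=\sigma q^*$ the value $\alpha$ would be imaginary, and these modes would only oscillate.

\subsection{Scattering data}

Throughout, $q_0$ is a Schwartz function, $r_0(x)=\sigma q_0^*(-x)$, and $Q_0,U_0$ are the corresponding matrices. We use the following standard facts \cite{AKNS,BC}. Superscripts denote columns, and $\C_\pm$ are the open half-planes.

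For real $\lambda$ the equation $\Psi_x=U_0\Psi$ has Jost solutions $\Psi_\pm=\mu_\pm e^{-i\lambda x\sigma_3}$ with $\mu_\pm\to I$ as $x\to\pm\infty$. They satisfy $\Psi_-=\Psi_+S$, where $S=(s_{jk})$ has determinant $1$ and $s_{12},s_{21}$ are Schwartz functions. The matrix
\[
M=(\mu_-^{1},\mu_+^{2})\ \text{ in }\C_+,\qquad M=(\mu_+^{1},\mu_-^{2})\ \text{ in }\C_-
\]
is holomorphic, smooth up to $\R$ from each side, and bounded in $(x,\lambda)$. It tends to $I$ as $\lambda\to\infty$, uniformly in $x$. Its determinant is $s_{11}$ in $\C_+$ and $s_{22}$ in $\C_-$. Uniformly in its half-plane, $\mu_\pm^j-e_j=O(|x|^{-n})$ as $x\to\pm\infty$, for every $n$.

The reduction gives $\Psi_\pm^\sharp=\Psi_\mp$, so $M^\sharp=M$ and $s_{21}(\lambda)=\sigma s_{12}(-\lambda)^*$. Finally $s_{12}=\det(\Psi_-^2,\Psi_+^2)$, and iteration of the Volterra equation gives
\begin{equation}\label{born}
s_{12}(\lambda)=\sum_{n\ge0}\ \int\limits_{x_0>\dots>x_{2n}}q_0(x_0)r_0(x_1)\cdots q_0(x_{2n})\,e^{2i\lambda(x_0-x_1+\dots+x_{2n})}\,dx_0\cdots dx_{2n}.
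\end{equation}

\subsection{The main theorem}

\begin{theo}\label{main}
Let $\sigma=\pm1$, let $q_0$ be any Schwartz function, and write $\kappa=\kappa(q_0)$.
\begin{enumerate}
\item[(a)] If an admissible solution with datum $q_0$ exists on $[0,T]$, then $A(T)\le\kappa$.
\item[(b)] If $\kappa>0$, there is a Schwartz solution with datum $q_0$ on an interval $[0,\tau)$, $\tau>0$, such that either $\tau=\infty$, or $A(\tau)=\kappa$, or $|q|+|q_x|+|b|$ is unbounded on $\R\times[0,\tau)$.
\item[(c)] Any admissible solution on $[0,T]$ with datum $q_0$ has $T\le\tau$ and coincides for $t<T$ with the solution in (b).
\end{enumerate}
\end{theo}

Criteria of a similar kind are known in other settings. Domrin \cite{Dom} characterized local holomorphic solvability of soliton equations through formal scattering data. Charlier and Lenells \cite{CL} related the existence time for the ill-posed Boussinesq equation to the decay of a reflection coefficient.

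\section{The necessary condition}

An admissible solution is not assumed to be integrable for $t>0$, so we cannot use its scattering data. We work with the temporal half of the Lax pair. Let $v(x,t,\lambda)$ solve
\[
v_t=Vv,\qquad v(x,T,\lambda)=e_2,
\]
and put
\[
m(x,\lambda)=\frac{v_1(x,0,\lambda)}{v_2(x,0,\lambda)},\qquad m_\pm(x,\lambda)=\frac{(\mu_\pm)_{12}}{(\mu_\pm)_{22}}\quad(\pm\im\lambda\ge0).
\]
Fix $0<\varepsilon<1/4$ and set $\rho(\lambda)=\exp\big(-2(1-2\varepsilon)\re\Theta(T,\lambda)\big)$. Call $(x,\lambda)$ {\it hyperbolic} if, for all $t\in[0,T]$, we have $\re\Theta_t>0$ and each entry of $V-\Theta_t\sigma_3$ has modulus at most $\varepsilon\re\Theta_t$.

\begin{lem}\label{cone}
At a hyperbolic point, $|m|\le1$ and $|v_2(x,0,\lambda)|^{-2}\le\rho$. Suppose that $\pm\im\lambda>0$ and that, on the half-line $\pm x\ge X$, all points $(x,\lambda)$ are hyperbolic and $|m_\pm|\le1$. Then
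\begin{equation}\label{close}
|m(\pm X,\lambda)-m_\pm(\pm X,\lambda)|\le\frac{C\rho(\lambda)}{|\im\lambda|},\qquad C=e^{2\|q_0\|_1}\sup|q|.
\end{equation}
\end{lem}

\begin{proof}
The ratio $w=v_1/v_2$ obeys $w_t=2V_{11}w+V_{12}-V_{21}w^2$ and vanishes at $t=T$. Where $|w|=1$ we have $\re(w^*w_t)\ge(2-4\varepsilon)\re\Theta_t>0$. Hence $|w|\le1$ for $t\le T$. Consequently
\[
(\log|v_2|)_t=\re(V_{21}w-V_{11})\le-(1-2\varepsilon)\re\Theta_t,
\]
which proves the first assertion.

By zero curvature, $v_x-Uv$ also solves the $t$-equation. Since $V$ is traceless, $\det(v_x-Uv,v)$ is independent of $t$. At $t=T$ it equals $-q(x,T)$. Evaluating it at $t=0$ gives
\[
m_x=-2i\lambda m+q_0-r_0m^2-\frac{q(x,T)}{v_2(x,0,\lambda)^2}.
\]
The functions $m_\pm$ satisfy the same equation without the last term. For the upper sign, the bounded difference $m-m_+$ is therefore
\[
(m-m_+)(X)=\int_X^\infty\exp\Big(\int_X^y\big(2i\lambda+r_0(m+m_+)\big)dx\Big)\frac{q(y,T)}{v_2(y,0,\lambda)^2}\,dy .
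\]
This gives (\ref{close}). For the lower sign we integrate from $-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\Sigma=\{|\im\lambda|\le\re\lambda,\ 0<|\lambda|<\delta\}$. For small $\delta$, $\re\Theta_t$ is comparable with $1/|\lambda|$ in $\Sigma$, and
\[
V-\Theta_t\sigma_3=\frac{G-\alpha\sigma_3}{2\lambda}+O(1)
\]
uniformly in $(x,t)$. So we can choose $X$ large and $\delta$ small such that all points with $|x|\ge X$, $\lambda\in\Sigma$ are hyperbolic. We also arrange that $|m_\pm|\le1$ and $|(\mu_\pm)_{22}|\ge1/2$ for $\pm x\ge X$.

First we carry (\ref{close}) to the real axis. Fix $n\ge1$ and let $\xi>0$ be small. Put $\eta=\rho(\xi)^{1/(n+1)}$, which is less than $\xi^2$, and
\[
f(s)=(m-m_\pm)(\pm X,\xi\pm is),\qquad0\le s\le n\eta.
\]
Cauchy's estimates for $m$ in $\Sigma$ and the smoothness of $m_\pm$ give $|f^{(n)}|\le C\xi^{-n}$. Hence
\[
\Big|\sum_{j=0}^n(-1)^j\binom njf(j\eta)\Big|\le C(\eta/\xi)^n .
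\]
On this segment $\rho\le C\rho(\xi)$, so (\ref{close}) bounds the terms with $j\ge1$ by $C\rho(\xi)/\eta$. Therefore
\begin{equation}\label{real}
|(m-m_\pm)(\pm X,\xi)|\le C\xi^{-n}\rho(\xi)^{n/(n+1)}.
\end{equation}

Next we join the two half-lines. Let $Y(t)$ be the propagator of $\psi_x=U\psi$ from $-X$ to $X$ at time $t$, with $\lambda=\xi$. It stays bounded as $\xi\to0$. Both $Y(t)v(-X,t)$ and $v(X,t)$ solve the $t$-equation at $x=X$. Their determinant thus equals its bounded value at $t=T$. Taking $t=0$ and dividing by $v_2(-X,0)v_2(X,0)$, we get
\[
\det\left(Y(0)\binom{m(-X,\xi)}1,\binom{m(X,\xi)}1\right)=O(\rho(\xi)).
\]
If $m(\pm X)$ is replaced by $m_\pm(\pm X)$, this determinant multiplied by the bounded factor $(\Psi_-)_{22}(-X)(\Psi_+)_{22}(X)$ is $s_{12}(\xi)$. By (\ref{real}),
\[
|s_{12}(\xi)|\le C\xi^{-n}\exp\Big(-\frac{n(1-2\varepsilon)}{n+1}\,\frac{A(T)}{\xi}\Big).
\]
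Since $n$ and $\varepsilon$ are arbitrary, $\kappa\ge A(T)$.
\end{proof}

\section{Construction of the solution}

Assume $\kappa>0$. We use the dressing method of Zakharov and Shabat \cite{ZS}, with $q_0$ itself as the background. Scattering data enter only near $\lambda=0$ and $\lambda=\infty$, so eigenvalues and spectral singularities play no role; this adapts an idea of Zhou \cite{Zhou}. Jumps are removed by non-analytic extensions, as in \cite{DMM}.

\subsection{A factorization problem}

\noindent{\bf Problem $P(x,t)$.} {\it Find a matrix $\Phi(\lambda)$, holomorphic in $\C\setminus\{0\}$, such that $\Phi Me^{-\Theta\sigma_3}$ is bounded as $\lambda\to0$ and tends to $I$ as $\lambda\to\infty$.}
\medskip

Since $\kappa>0$, we have $s_{12}(0)=0$ and so $s_{11}(0)s_{22}(0)=1$. Hence $\det M$ is bounded away from zero on
\[
D=\{|\lambda|<\delta\}\cup\{|\lambda|>1/\delta\}
\]
for some small $\delta$. By Liouville's theorem, a solution $\Phi$ has determinant $1$ and is unique. Since $M$ and $e^{-\Theta\sigma_3}$ are invariant under $\sharp$, that operation exchanges $P(x,t)$ and $P(-x,t)$. It therefore suffices to solve the problem for $x\ge-1$, and then $\Phi^\sharp=\Phi$. Define
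\[
\tau=\sup\{T\ge0:\ A(T)<\kappa\text{ and }P(x,t)\text{ is solvable for all }x\in\R,\ 0\le t\le T\}.
\]

\subsection{Reduction to an integral equation}

Fix $T_1>0$ and $\kappa'$ with $A(T_1)<\kappa'<\kappa$. The estimates below are uniform for $x\ge-1$ and $0\le t\le T_1$.

{\it Extension of $s_{12}$.} Choose $\kappa''\in(\kappa',\kappa)$. For small $\lambda>0$ we have $|s_{12}|\le e^{-\kappa''/\lambda}$ on $[0,\lambda]$. The interpolation inequality on an interval of length $h\le\lambda$ gives
\[
|s_{12}^{(k)}(\lambda)|\le C_n\big(h^{-k}e^{-\kappa''/\lambda}+h^{n-k}\big),\qquad k<n.
\]
Take $h=e^{-\kappa''/(n\lambda)}$ with $n$ large. It follows that the function equal to $e^{\kappa'/\lambda}s_{12}$ for $\lambda>0$, and to $s_{12}$ for $\lambda\le0$, is Schwartz and vanishes to infinite order at $0$. By Borel's lemma it has a smooth, rapidly decreasing extension $F$ to $\C$ with $|\db F|\le C_n|\im\lambda|^n$ for all $n$.

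Put $\ell=|\re\lambda|/(1+|\re\lambda|^2)$ and $\Omega=\{|\im\lambda|\le\ell\}$. On $\Omega$ we have $F=O(\ell^n)$ for all $n$. Multiply $F$ by $\varphi(\im\lambda/\ell)$, where $\varphi\in C_c^\infty(-1,1)$ equals $1$ near $0$. The gradient of this factor is $O(1/\ell)$ and is supported where $|\im\lambda|$ is comparable with $\ell$, so the bounds on $\db F$ persist. Now extend $s_{12}$ by $e^{-\kappa'/\lambda}F$ for $\re\lambda>0$ and by $F$ for $\re\lambda\le0$. The extension is supported in $\Omega$, where $\im(\lambda^2)$ is bounded. Since $0\le A(t)<\kappa'$,
\begin{equation}\label{ext}
(1+|e^{2\Theta}|)\,|s_{12}|\le C_n\ell^n,\qquad(1+|e^{2\Theta}|)\,|\db s_{12}|\le C_n|\im\lambda|^n .
\end{equation}
The extension $s_{21}(\lambda)=\sigma s_{12}(-\lambda^*)^*$ satisfies the same bounds with $e^{-2\Theta}$ in place of $e^{2\Theta}$. On $\Omega$, powers of $|\im\lambda|$ absorb any power of $|\lambda|$ or $1/|\lambda|$.

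{\it Extension of $\Psi_+$.} Define the missing columns on $D$ by
\[
\Psi_+^1=\frac{\Psi_-^1-s_{21}\Psi_+^2}{s_{11}}\ \text{ in }\C_+,\qquad\Psi_+^2=\frac{\Psi_-^2-s_{12}\Psi_+^1}{s_{22}}\ \text{ in }\C_-.
\]
Then $\Psi_+$ solves $\Psi_x=U_0\Psi$, has determinant $1$, and is continuous across $\R$. Moreover $\db\Psi_+=\Psi_+R$, where
\[
R=-\frac{\db s_{21}}{s_{11}}\,\sigma_-\ \text{ in }\C_+,\qquad R=-\frac{\db s_{12}}{s_{22}}\,\sigma_+\ \text{ in }\C_-.
\]
The matrix $\mu=\Psi_+e^{i\lambda x\sigma_3}$ is bounded and tends to $I$ as $\lambda\to\infty$. It satisfies $\db\mu=\mu\widehat R$, where $\widehat R=e^{-i\lambda x\sigma_3}Re^{i\lambda x\sigma_3}$ has modulus $e^{-2x|\im\lambda|}|R|$. Write $\|f\|_k=\sup(1+|\lambda|)^k|f(\lambda)|$. By (\ref{ext}), $\|\widehat R\|_k=O(x^{-n})$ as $x\to+\infty$, for all $k$ and $n$.

We claim that, for all $n$,
\begin{equation}\label{mu}
\mu-I=O(x^{-n})\quad\text{as }x\to+\infty,\text{ uniformly on compact subsets of }D.
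\end{equation}
Subtract from $\mu^1-e_1$ the Cauchy transform over $D$ of $\db\mu^1$, which is $O(x^{-n})$. What remains is holomorphic and bounded in $D$, and is $O(x^{-n})$ in $D\cap\C_-$. By the two-constants theorem it is $O(x^{-\beta n})$ on a given compact subset, with $\beta>0$ independent of $n$. The second column is treated in the same way, and (\ref{mu}) follows.

In $D\cap\C_+$ we have
\[
Me^{-\Theta\sigma_3}=\mu e^{-\Theta\sigma_3}\begin{pmatrix}s_{11}&0\\s_{21}e^{2i\lambda x-2\Theta}&1\end{pmatrix}.
\]
By (\ref{ext}) the last factor and its inverse are bounded and tend to $I$ at infinity. The same holds, with an upper triangular factor, in $\C_-$. So $M$ may be replaced by $\mu$ in $P(x,t)$.

{\it The integral equation.} Take a smooth $\chi$ with values in $[0,1]$, supported in $D$ and equal to $1$ near $0$ and $\infty$. Put $E=\Psi_+e^{-\chi\Theta\sigma_3}\Psi_+^{-1}$ in $D$, and $E=I$ elsewhere. Then
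\[
W:=E^{-1}\db E=\mu\big(e^{\chi\Theta\sigma_3}\widehat Re^{-\chi\Theta\sigma_3}-\widehat R-\Theta\,\db\chi\,\sigma_3\big)\mu^{-1}.
\]
A matrix $\Phi$ solves $P(x,t)$ exactly when $N=\Phi E$ is bounded, tends to $I$ at infinity, and satisfies $\db N=NW$ for $\lambda\ne0$. Equivalently,
\begin{equation}\label{int}
N=I+KN,\qquad(KN)(\lambda)=\frac1\pi\iint_\C\frac{N(\zeta)W(\zeta)}{\lambda-\zeta}\,d^2\zeta .
\end{equation}
On the continuous matrix functions on the Riemann sphere, $K$ is compact and has norm at most $C\|W\|_3$.

By (\ref{ext}) and the identity $W_x=[U_0,W]$, the matrix $W$ is smooth in $(x,t)$, with all derivatives bounded in every norm $\|\cdot\|_k$. It vanishes at $t=0$. By (\ref{ext}) and (\ref{mu}),
\begin{equation}\label{winf}
\|W-W_\infty\|_k=O(x^{-n})\quad(x\to+\infty),\qquad W_\infty=-\Theta\,\db\chi\,\sigma_3 .
\end{equation}
For $W_\infty$, equation (\ref{int}) has the diagonal solution $N_\infty=e^{(1-\chi)\Theta\sigma_3}$.

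Whenever (\ref{int}) has a solution $N$, the operator $1-K$ is invertible. Indeed, $\det N=1$ because $W$ is traceless. If $N'=KN'$, then $N'N^{-1}$ is entire and vanishes at infinity, so $N'=0$, and the Fredholm alternative applies.

Now $K$ is norm continuous on the compact set $[-1,+\infty]\times[0,T_1]$, and $1-K$ is invertible for $t=0$ and for $x=+\infty$. Hence {\it the set of $t\in[0,T_1]$ for which $P(x,t)$ is solvable for all $x$ is relatively open and contains $0$.} In particular $\tau>0$.

\subsection{Recovery of the deformed equation}

Take $T_1<\tau$. Then $N$ is smooth in $(x,t)$ with bounded derivatives, and $N-N_\infty=O(x^{-n})$. As $\lambda\to\infty$,
\[
N=I+\frac{N_1}{\lambda}+O(\lambda^{-2}),\qquad N_x,\ N_t=O(\lambda^{-1}),\qquad N_1=\frac1\pi\iint NW\,d^2\zeta.
\]
Define $U=(\Phi_x+\Phi U_0)\Phi^{-1}$ and $V=\Phi_t\Phi^{-1}$. These are traceless, holomorphic for $\lambda\neq0$, and satisfy the zero curvature condition.

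Since $E_x=[U_0,E]$, we have $U=(N_x+NU_0)N^{-1}$, which is bounded near $0$. By Liouville's theorem,
\begin{equation}\label{Q}
U=-i\lambda\sigma_3+Q,\qquad Q=Q_0+i[\sigma_3,N_1].
\end{equation}
Near $0$ and $\infty$ we have $V=N_tN^{-1}+\Theta_tH$, where $H=N\mu\sigma_3\mu^{-1}N^{-1}$ and $H^2=I$. Hence
\begin{equation}\label{G}
V=2i\lambda^2\sigma_3+\lambda V_1+V_0+\frac G{2\lambda},\qquad G=\alpha H|_{\lambda=0},
\end{equation}
and $V^2=-4\lambda^4I+O(\lambda)$ at infinity.

The $\lambda^2$ term of the zero curvature condition and the $\lambda^3$ term of $V^2$ give $V_1=-2Q$. The $\lambda$ term of the former and the $\lambda^2$ term of the latter give $V_0=iqr\sigma_3-i\sigma_3Q_x$. So $V$ has the form (\ref{lax}), and (\ref{ev}), (\ref{con}) hold. The reduction follows from $\Phi^\sharp=\Phi$, and the initial condition from $\Phi|_{t=0}=I$.

The matrices $N_\infty$ and $W_\infty$ are diagonal, and $N_\infty(0)=I$. Thus (\ref{mu}) and (\ref{winf})--(\ref{G}) show that $Q$ and $G-\alpha\sigma_3$ decay faster than any power as $x\to+\infty$. Their derivatives are bounded, so they too decay rapidly, by interpolation. The reduction gives the same as $x\to-\infty$. We have obtained a Schwartz solution on $[0,\tau)$.

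\subsection{Continuation}

Suppose that $\tau<\infty$, that $A(\tau)<\kappa$, and that $q,q_x,b$ are bounded for $t<\tau$. Choose $T_1>\tau$ with $A(T_1)<\kappa$, and fix $x\ge-1$. Since $a^2=\alpha^2-bc$, the matrix $V$ is bounded for $\lambda$ in compact subsets of $\C\setminus\{0\}$. By $\Phi_t=V\Phi$, so are $\Phi$ and $N$, uniformly for $t<\tau$.

Let $D'$ be defined as $D$ with a smaller $\delta$, and let $K'$ be the part of $K$ coming from $\zeta\in D'$. We may arrange that $\|K'\|\le1/4$ for all $t$. The function $N-K'N$ is holomorphic in $D'\cup\{\infty\}$, so the maximum principle gives $\sup_{D'}|N|\le2\sup_{\partial D'}|N|$. Thus $N$ is uniformly bounded as $t\uparrow\tau$, and
\[
N(t)=I+K(\tau)N(t)+o(1).
\]
By compactness a subsequence converges to a solution of (\ref{int}) at $t=\tau$. So $P(x,\tau)$ is solvable for all $x$. The openness proved above then contradicts the definition of $\tau$. This completes the proof of Theorem \ref{main}(b). \qed

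\section{Uniqueness}

We prove Theorem \ref{main}(c). The use of the Phragm\'en-Lindel\"of principle is modelled on Bennewitz's proof of the local Borg-Marchenko theorem \cite{Ben}.

Take an admissible solution on $[0,T]$, and define $\Phi$ by $\Phi_t=V\Phi$, $\Phi|_{t=0}=I$. By part (a), $\kappa>0$. Mark by a tilde the objects constructed in Section 4. Fix $t<\min(T,\tau)$. Choose $\varepsilon$ small, and such that $t/T$ and $A(t)/A(T)$ are less than $1-2\varepsilon$. We claim that for every $x$ the matrix $\Phi Me^{-\Theta\sigma_3}$ is bounded along the rays
\begin{equation}\label{rays}
\lambda\to0,\ \ \arg\lambda=\pm\tfrac\pi4;\qquad\lambda\to\infty,\ \ \arg\lambda=-\tfrac\pi8,\ -\tfrac{3\pi}8,\ \tfrac{5\pi}8,\ \tfrac{7\pi}8 .
\end{equation}
On all of them $\re\Theta_t\to+\infty$. Let $\pm$ be the sign of $\im\lambda$.

As $\lambda\to\infty$ we have $V-\Theta_t\sigma_3=O(\lambda)$ uniformly, so Lemma \ref{cone} applies at every $x$. As $\lambda\to0$ it applies at $x=\pm X$, with $X$ as in Section 3. It is enough to treat that point, because $\Phi Me^{-i\lambda x\sigma_3}$ solves $\psi_x=U\psi$, whose propagator over a bounded interval is bounded near $\lambda=0$.

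At the chosen point, $V/\Theta_t$ is within $O(\varepsilon)$ of $\sigma_3$ and has a bounded time derivative. So $V$ is diagonalized by a matrix $L=I+O(\varepsilon)$ with $L_t$ bounded. The eigenvalues of $V$ are $\pm\Theta_t+O(1)$, because $G^2=\alpha^2I$ and because $\det V=4\lambda^4+O(\lambda)$ at infinity. If $\psi_t=V\psi$, then $y=L^{-1}\psi$ therefore satisfies
\[
y_t=(\Theta_t\sigma_3+O(1))\,y .
\]
Gronwall's inequality gives $|\Phi|\le Ce^{\re\Theta}$, which bounds the first column of $\Phi Me^{-\Theta\sigma_3}$.

For $\psi=v$, the first argument of Lemma \ref{cone} gives $|y_1|\le|y_2|$ on $[0,T]$. Hence $(\log y_2)_t=-\Theta_t+O(1)$, and $|v(t)|\le C|v_2(0)|e^{-\re\Theta(t)}$. The second column of $M$ is
\[
\mu_\pm^2=(\mu_\pm)_{22}\Big(\frac{v(0)}{v_2(0)}+(m_\pm-m)e_1\Big).
\]
By (\ref{close}),
\[
|\Phi\mu_\pm^2e^{\Theta}|\le C+\frac{C\rho\,e^{2\re\Theta(t)}}{|\im\lambda|},
\]
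which is bounded by the choice of $\varepsilon$. This proves the claim.

The matrix $\widetilde\Phi Me^{-\Theta\sigma_3}$ has a bounded inverse near $0$ and $\infty$. So $Z=\Phi\widetilde\Phi^{-1}$ is bounded on the rays (\ref{rays}). Since $Z^\sharp=Z$, it is also bounded on their images under $\lambda\mapsto-\lambda^*$. Together these rays cut out sectors of opening $\pi/2$ at $0$ and $\pi/4$ at $\infty$. Also $Z$ is holomorphic for $\lambda\ne0$, and Gronwall's inequality gives $|Z|\le\exp C(|\lambda|^2+|\lambda|^{-1})$. By the theorems of Phragm\'en-Lindel\"of and Liouville, $Z$ is independent of $\lambda$.

Now compare powers of $\lambda$ in $Z_t=VZ-Z\widetilde V$. At order $\lambda^2$ we find that $Z$ is diagonal. At order $\lambda$ we find $QZ=Z\widetilde Q$, so $qr=\tilde q\tilde r$. The diagonal part at order $\lambda^0$ then gives $Z_t=0$. Thus $Z=I$ and $V=\widetilde V$ for $t<\min(T,\tau)$.

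If $\tau<T$, we would have $A(\tau)<A(T)\le\kappa$ with $\tilde q,\tilde q_x,\tilde b$ bounded on $[0,\tau)$. This is excluded by (b). Hence $T\le\tau$. \qed

\section{Rigidity and sharpness}

For a Schwartz solution and real $\lambda\ne0$, we have $\Phi\to e^{\Theta\sigma_3}$ as $|x|\to\infty$. The Jost matrices at time $t$ are therefore $\Phi\Psi_\pm e^{-\Theta\sigma_3}$, and
\begin{equation}\label{evol}
s_{12}(\lambda,t)=s_{12}(\lambda,0)\,e^{4i\lambda^2t+A(t)/\lambda}.
\end{equation}
By (\ref{born}), $s_{12}(0)$ is a non-trivial real-analytic function of $q_0$. So the data with a solution form a nowhere dense subset of the Schwartz space. For well localized data much more is true.

\subsection{Well localized solutions are multi-solitons}

Call $q_0$ a {\it multi-soliton} if it is reflectionless, that is, $s_{12}\equiv s_{21}\equiv0$. In that case $s_{11}s_{22}=1$ and $\mu_-^2=s_{22}\mu_+^2$ on $\R$. So there are finitely many eigenvalues, possibly multiple, and $\mu_\pm^2$ are rational functions of $\lambda$ equal to $e_2$ at infinity.

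We use the Denjoy-Carleman theorem \cite[Ch.~19]{Rud}. Let $(L_k)$ be positive and log-convex, and consider the smooth functions on $\R$ with $\sup|f^{(k)}|\le C^{k+1}L_k$ for some $C$. The series $\sum L_k^{-1/k}$ and $\sum L_{k-1}/L_k$ diverge together. If they diverge, no non-zero function of the class vanishes to infinite order at a point. If they converge, the class contains a non-zero function supported in any given interval.

\begin{theo}\label{rigid}
Let the Schwartz function $q_0$ satisfy one of the following conditions:
\begin{enumerate}
\item[(1)] $e^{2\epsilon|x|}q_0$ is integrable on one half-line, for some $\epsilon>0$;
\item[(2)] the moments $d_k=\int|x|^k|q_0|\,dx$ satisfy $\sum_{k\ge1}d_k^{-1/k}=\infty$.
\end{enumerate}
Then an admissible solution exists if and only if $q_0$ is a multi-soliton, and it is then a multi-soliton for all $t<\tau$. If (1) holds on one half-line for every $\epsilon$, a solution exists only for $q_0=0$.
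\end{theo}

\begin{proof}
A multi-soliton has $\kappa=\infty$, and it remains reflectionless by (\ref{evol}). Conversely, suppose that a solution exists, so that $\kappa>0$.

Assume (1) on the right half-line. The components $u_1,u_2$ of $\mu_+^2$ satisfy
\[
u_1(x)=-\int_x^\infty e^{2i\lambda(y-x)}q_0u_2\,dy,\qquad u_2(x)=1-\int_x^\infty r_0u_1\,dy .
\]
For $x\ge0$ and $\im\lambda\ge-\epsilon$ the exponential is at most $e^{2\epsilon y}$ in modulus, so the iteration converges uniformly. Hence $s_{12}=\det(\mu_-^2,\mu_+^2)|_{x=0}$ is bounded and holomorphic in $-\epsilon<\im\lambda<0$, and continuous up to $\R$. Such a function either vanishes identically or has locally integrable logarithm on $\R$. But $\kappa>0$ gives $\int_0^1\log|s_{12}|\,d\lambda=-\infty$. So $s_{12}\equiv0$.

If $\epsilon$ is arbitrary, then $\mu_+^2$ is entire as well as rational. It therefore equals $e_2$, and $q_0=0$. For the left half-line, the same arguments apply to $\mu_-^2$.

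Assume (2). In (\ref{born}) the alternating sum lies between $x_{2n}$ and $x_0$. Differentiation gives
\[
\sup|s_{12}^{(k)}|\le2^{k+1}d_k\,e^{2\|q_0\|_1}.
\]
The sequence $d_k$ is log-convex, and $s_{12}$ vanishes to infinite order at $0$. So $s_{12}\equiv0$.
\end{proof}

\subsection{Carleman's condition is sharp}

We use data with Fourier support in a half-line, a class employed for the undeformed equation in \cite{CLW}. Let
\begin{equation}\label{pos}
q_0(x)=\int_0^\infty f(p)e^{ipx}\,dp,
\end{equation}
where $f$ is a Schwartz function supported in $[0,\infty)$. Then $r_0$ has the same form, with $\sigma f^*$ in place of $f$. In the $n$th term of (\ref{born}), put $x_j=x_0+y_j$ and integrate over $x_0$ first. The result vanishes unless $-2\lambda$ is a sum of $2n+1$ points of the support of $f$. The term $n=0$ is $2\pi f(-2\lambda)$. In particular $s_{12}=0$ for $\lambda>0$, so every datum (\ref{pos}) has $\kappa=\infty$.

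\begin{prop}
Let $(L_k)$ be positive and log-convex, with $\sum L_k^{-1/k}<\infty$. Then some datum with $d_k\le C^{k+1}L_k$ has a Schwartz solution and is not a multi-soliton.
\end{prop}

\begin{proof}
The Denjoy-Carleman theorem, applied to the shifted sequence, gives $f\ne0$ supported in $[1,2]$ with $\sup|f^{(k+2)}|\le C^{k+1}L_k$. For the datum (\ref{pos}), integration by parts gives $(1+x^2)|x|^k|q_0|\le2\sup|f^{(k+2)}|$, which bounds the moments. For $\lambda>-3/2$ we have $s_{12}(\lambda)=2\pi f(-2\lambda)\not\equiv0$. Theorem \ref{main}(b) provides the solution.
\end{proof}

\subsection{Both endings occur}

For $\sigma=-1$ and $\eta>0$, put $z=2\eta x-iA(t)/\eta$. Direct substitution shows that
\[
q=2\eta e^{-4i\eta^2t}\operatorname{sech}z,\qquad b=\frac\alpha\eta\,q\tanh z,\qquad a=\alpha(1-2\operatorname{sech}^2z)
\]
solves (\ref{ev})--(\ref{red}). Without the deformation this is the regular standing soliton. With it, the solution collapses at $x=0$ when $A(t)=\pi\eta/2$. The other ending involves no singularity.

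\begin{prop}
For either sign $\sigma$ and any constant $\alpha>0$, there is a Schwartz solution on a closed interval $[0,T]$ whose datum has $\kappa=\alpha T$. It has no admissible continuation beyond $T$.
\end{prop}

\begin{proof}
Let $u$ be given by (\ref{pos}) with $f(p)=\exp(-p-p^{-1/2})$. For real $\nu$, let $h(\nu,\lambda)$ be the value of $s_{12}(-\lambda)$ for the datum $\nu u$. By (\ref{born}), the datum $\nu u^*$ has $s_{12}(\lambda)=h(\nu,\lambda)^*$. Also $h$ extends to an entire function of $\nu$, bounded for $|\nu|\le2$ uniformly in real $\lambda$.

Suppose that $\kappa(\nu u^*)>0$ for all $\nu\in[\frac12,1]$. By Baire's theorem there are an integer $n$ and an interval of values of $\nu$ on which $|h|\le e^{-1/(n\lambda)}$ for $0<\lambda<1/n$. The two-constants theorem and Cauchy's estimate then give
\[
2\pi f(2\lambda)=\partial_\nu h(0,\lambda)=O(e^{-\beta/\lambda})
\]
for some $\beta>0$, which is false. So $\kappa(\nu u^*)=0$ for some $\nu\in[\frac12,1]$.

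Let $(q,a,b)$ be the solution with datum $\nu u$, and take $0<T<\tau$. Then $(q^*,a^*,b^*)(x,T-t)$ is also a Schwartz solution, with the same $\alpha$. By (\ref{evol}), its datum has $|s_{12}(\lambda)|=|h(\nu,\lambda)|e^{-\alpha T/\lambda}$, so $\kappa=\alpha T$. Theorem \ref{main}(a) forbids any continuation.
\end{proof}

\section{Non-holonomic deformations of the non-local Kaup-Newell system}

\subsection{The two formulations}

The KN system is $(q,r)_t=\mathcal K$, where $\mathcal K=\big(iq_{xx}+(q^2r)_x,\ -ir_{xx}+(qr^2)_x\big)$. Its Hamiltonian operators, as in \cite{MG}, are
\[
B^1=\begin{pmatrix}0&\partial\\\partial&0\end{pmatrix},\qquad B^2=B^1\mathcal JB^1,\qquad\mathcal J\binom\phi\psi=\binom{rp-i\psi}{qp+i\phi},\quad p_x=r\phi+q\psi .
\]
We count the primitive $p$ among the unknowns. The Kupershmidt deformation with $n$ steps is
\begin{equation}\label{Kn}
(q,r)_t=\mathcal K-B^1\gamma_0,\qquad B^2\gamma_j=B^1\gamma_{j+1}\quad(0\le j<n),\qquad\gamma_n=0 .
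\end{equation}
On the Lax side, take $U=-i\lambda^2\sigma_3+\lambda Q$ and
\begin{equation}\label{Ln}
V=V_{KN}+\sum_{j=0}^{n-1}\Big(\lambda^{-2j}w_j\sigma_3+\lambda^{-2j-1}(g_j\sigma_++h_j\sigma_-)\Big),
\end{equation}
where $V_{KN}=-i(2\lambda^4+\lambda^2qr)\sigma_3+2\lambda^3Q+\lambda(i\sigma_3Q_x+qrQ)$. Expansions of this type, ending with an even power, were introduced by Kundu \cite{Ku2}.

\subsection{The exact correspondence}

\begin{theo}\label{kn}
For every $n\ge1$, the solutions of (\ref{Kn}), with the $\gamma_j$ taken modulo functions of $t$, correspond bijectively to the solutions of the zero curvature condition for (\ref{Ln}). The correspondence respects the reduction $r(x,t)=q(-x,-t)$.
\end{theo}

\begin{proof}
Make the invertible change of unknowns
\[
\phi_j=2ig_j+2qw_j,\qquad\psi_j=-2ih_j-2rw_j,\qquad p_j=-2iw_j,
\]
and put $\phi_n=\psi_n=0$. Order by order, the zero curvature condition reads
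\[
(q,r)_t=\mathcal K+(\phi_0,\psi_0),\qquad w_{j,x}=qh_j-rg_j,\qquad(g_j,h_j)_x=-(\phi_{j+1},\psi_{j+1}).
\]
The middle equation says precisely that $p_{j,x}=r\phi_j+q\psi_j$. With this primitive, $\mathcal J(\phi_j,\psi_j)=-2(h_j,g_j)$. Define $\gamma_j$, up to a function of $t$, by $B^1\gamma_j=-2^j(\phi_j,\psi_j)$. Then $B^2\gamma_j=2^{j+1}(g_j,h_j)_x$, so the first and last equations become (\ref{Kn}). Every step is reversible.

Write $\check f(x,t)=f(-x,-t)$. The equations above are invariant under
\[
(q,r,g_j,h_j,w_j)\mapsto(\check r,\check q,\check h_j,\check g_j,\check w_j).
\]
Its fixed points are given by $r=\check q$, $\psi_j=-\check\phi_j$ and $p_j=\check p_j$. They correspond to $\gamma_j=(\gamma_j^1,\check\gamma_j^1)$.
\end{proof}

The bi-Hamiltonian deformation of \cite{MG} is (\ref{Kn}) with $n=1$, for which $g_0$ and $h_0$ are independent of $x$. The Lax deformation of \cite{MG} is (\ref{Ln}) with $n=2$, $g_1=h_1=0$ and $w_1=\beta(t)$, for which $g_{0,x}=-2\beta q$. By Theorem \ref{kn}, the former is exactly the case $\beta=0$ of the latter.

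For $\beta\ne0$ they have almost no solutions in common. Suppose that $(q,r)$ solves both, and let $g,h,w$ be the differences of the two triples $(g_0,h_0,w_0)$. Equality of the sources gives $g=iqw$ and $h=irw$, so $w_x=qh-rg=0$. Then $g_x=-2\beta q$ becomes $iwq_x=-2\beta q$. Wherever $\beta(t)\neq0$, the function $q(\cdot,t)$ is therefore a multiple of a single exponential.

\section{Discussion and conclusion}

The deformed PT symmetric NLS equation keeps its Lax pair, but its Cauchy problem differs sharply from that of the undeformed equation. The reduction makes the boundary value of the deforming function real, and the pole of the Lax pair then amplifies long waves without bound. The single number $\kappa(q_0)$ decides whether a solution exists and bounds how long it lasts. When a solution exists, it is given by the linear equation (\ref{int}) and the formulas (\ref{Q}), (\ref{G}). The multi-solitons, whose study was proposed in \cite{MG}, are the only solutions with exponentially localized data.

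Three questions are not settled here. For $\sigma=-1$ the invariant (\ref{cas}) can be zero or negative with $G\not\equiv0$, and our theorems do not cover those cases. Collapse is characterized by the failure of invertibility of $1-K$, but we have no closed formula for its time. Finally, our KN result is algebraic, and the Cauchy problem for the deformed reverse space-time KN system remains open.

\end{document}
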